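\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ob}{\overline\Omega}

\begin{document}

\title[Calder\'on's problem with three boundary points]
{Calder\'on's problem for elliptic systems with data at three boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Calder\'on's problem when the accessible part of the boundary is a finite set. The Dirichlet data are distributions supported in this set, and the Neumann data are observed there to infinite order. For a planar elliptic system with smooth matrix coefficients, we prove that three boundary points determine the coefficients up to gauge equivalence, and that two points do not. For a ball in $\R^n$, $n\ge3$, we prove that $n+1$ boundary points determine a smooth potential. The coefficients are not assumed to be analytic, or to be known near the boundary.
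\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded domain $\Omega\subset\R^2$ whose boundary is smooth, and the Dirichlet problem
\begin{equation}\label{L}
Lu=\Delta u+2A\p_zu+2B\p_{\bar z}u+Qu=0\quad\mbox{in }\Omega,\qquad u=f\quad\mbox{on }\p\Omega,
\end{equation}
for a $\mathbb C^N$-valued function $u$. The coefficients are complex $N\times N$ matrices of class $C^\infty(\Ob)$. We assume throughout that zero is not a Dirichlet eigenvalue. Then (\ref{L}) has a solution $u^f$ for every distribution $f$, and the Dirichlet-to-Neumann map $\Lambda f=\p_\nu u^f$ is a pseudodifferential operator. Its Schwartz kernel $K(x,y)$ is smooth for $x\ne y$.

Let $S\subset\p\Omega$ be finite, and let $\mathcal D_S$ be the space of $\mathbb C^N$-valued distributions on $\p\Omega$ supported in $S$. For two operators $L_1,L_2$ we write $\Lambda_1\simeq_S\Lambda_2$ if
\begin{equation}\label{data}
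(\Lambda_1-\Lambda_2)f(x)=O(\dist(x,S)^k)\quad\mbox{on }\p\Omega\setminus S,\qquad\forall k\in\mathbb N,\ \forall f\in\mathcal D_S .
\end{equation}
Thus the sources are multipoles placed on $S$, and only the asymptotic expansions of the responses at $S$ are recorded.

A central question about the problem of Calder\'on \cite{C} is how much of the boundary one needs. In the plane, the whole boundary is used in \cite{N,B} and, for systems, in \cite{AGTU}. An arbitrary open arc suffices for scalar potentials \cite{IUY,GT}. Imanuvilov and Yamamoto \cite{IY1,IY2} treated the system (\ref{L}) with data on an arc; \cite{IY2}, the starting point of this paper, is a planar counterpart of Eskin's theorem \cite{E}. For $n\ge3$ see \cite{KSU,I} and the recent preprints \cite{O1,O2}, which recover smooth metrics and rank two unitary connections from any open patch. All these results need an open set of measurements. Data at points were studied by Hyv\"onen, Piiroinen and Seiskari \cite{HPS,Se} for conductivities that are constant near the boundary. In that case the data are analytic and can be continued from one point. For general smooth coefficients there is no such continuation, and one might expect (\ref{data}) to give little more than Taylor series at $S$. In fact it determines the coefficients everywhere.

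\begin{theorem}\label{T1}
Let $L_1,L_2$ have the form (\ref{L}), and let $S$ consist of three distinct points on one component of $\p\Omega$. Then $\Lambda_1\simeq_S\Lambda_2$ if and only if there is an invertible matrix $F\in C^\infty(\Ob)$ such that $F|_{\p\Omega}-I$ vanishes to infinite order at $S$ and $L_2=F^{-1}L_1F$, that is,
\begin{equation}\label{gauge}
A_2=F^{-1}(2\p_{\bar z}F+A_1F),\qquad B_2=F^{-1}(2\p_zF+B_1F),
\end{equation}
$$
Q_2=F^{-1}(\Delta F+2A_1\p_zF+2B_1\p_{\bar z}F+Q_1F).
$$
In particular, if $A_j=B_j=0$, then $\Lambda_1\simeq_S\Lambda_2$ implies $Q_1=Q_2$.
\end{theorem}

It follows that countably many point electrodes are enough, however sparse they are.

\begin{corollary}\label{cor}
Let $E\subset\p\Omega$ have three accumulation points on one component of $\p\Omega$. If $K_1(x,y)=K_2(x,y)$ for all distinct $x,y\in E$, then $L_1$ and $L_2$ are gauge equivalent as in Theorem \ref{T1}. Likewise, two smooth positive conductivities that agree on $\p\Omega$ are equal if the kernels of their Dirichlet-to-Neumann maps agree at all such pairs.
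\end{corollary}

Definition (\ref{data}) makes sense in any dimension.

\begin{theorem}\label{T2}
Let $\Omega$ be the unit ball of $\R^n$, $n\ge3$, and let $S$ consist of $n+1$ affinely independent points of $\p\Omega$. Let $L_j=\Delta+Q_j$ with matrices $Q_j\in C^\infty(\Ob)$. If $\Lambda_1\simeq_S\Lambda_2$, then $Q_1=Q_2$.
\end{theorem}

The number three in Theorem \ref{T1} is optimal.

\begin{theorem}\label{T3}
Let $\Omega$ be the unit ball of $\R^n$, $n\ge2$, and let $S$ consist of two boundary points. There are distinct real scalar potentials $Q_1,Q_2\in C^\infty(\Ob)$ such that $\Lambda_1\simeq_S\Lambda_2$ for $L_j=\Delta+Q_j$.
\end{theorem}

We do not know whether $n+1$ is optimal for $n\ge3$, or whether Theorem \ref{T2} holds in other domains.

The idea is simplest in the upper half-plane with $S=\{0,1,\infty\}$. The weights $|z|^{\eta_1}|z-1|^{\eta_2}$ are singular only on $S$, admit a Carleman estimate uniform in $\eta$, and separate points. We use them to approximate the Green function $G_2(\cdot,y)$, away from $y$, by solutions $u_2^f$ with $f\in\mathcal D_S$. The corresponding solutions $u_1^f$ converge to $G_1(\cdot,y)F(y)$, and $F$ is the gauge. Logarithmic weights come from \cite{KSU}, and weights with zero normal derivative on the inaccessible boundary from \cite{IUY}. Fundamental solutions depending on a weight go back to Faddeev \cite{F}. Continuation of Green functions was used for analytic metrics in \cite{LTU}.

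In Section 2 we turn the data into an operator $U$ acting between solutions of the two systems. Section 3 provides weighted fundamental solutions, and Section 4 uses them to continue the Green function. The proofs of Theorem \ref{T1} and Corollary \ref{cor} are completed in Section 5. Sections 6 and 7 contain the proofs of Theorems \ref{T2} and \ref{T3}.

{\bf Notations.} We identify $x\in\R^2$ with $z=x_1+ix_2$, so that $\Delta=4\p_z\p_{\bar z}$. The norm of $L^2(\Omega)$ is $\|\cdot\|$, and $\langle\eta\rangle=1+|\eta|$. A smooth function is {\it flat} at a point if all its derivatives vanish there. We put $W=L_1-L_2$ and
$$
\mathcal T=\{w\in C^\infty(\Ob):\ w=0\mbox{ on }\p\Omega,\ w\mbox{ is flat at }S\}.
$$
The Green function satisfies $L_jG_j(\cdot,y)=\delta_yI$ and $G_j(\cdot,y)=0$ on $\p\Omega$. The formal transpose of $L_j$ is $L_j^t$. The solutions of $L_ju=0$ and $L_j^tv=0$ with boundary value $f$ are $u_j^f$ and $v_j^f$. Operators act on matrices column by column. A {\it half-space chart} is a conformal map of a boundary neighbourhood onto a half-ball in $\{x_n>0\}$, combined with the Kelvin factor if $n\ge3$. In such a chart the principal part is again a scalar multiple of $\Delta$.

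\section{\bf Construction of the operator $U$.}

This section covers both the planar case and the case of Theorem \ref{T2}. Green's formula gives
\begin{equation}\label{green}
v_j^f(y)^t=\langle f^t,\p_\nu G_j(\cdot,y)\rangle,\qquad y\in\Omega .
\end{equation}
We use the standard fact (see \cite{LM}) that a solution bounded by a negative power of $\dist(x,\p\Omega)$ has a distributional boundary value $f$ and equals $u^f$. Hence $\mathcal S_j=\{u_j^f:f\in\mathcal D_S\}$ is the space of solutions of $L_ju=0$ that are smooth on $\Ob\setminus S$, vanish on $\p\Omega\setminus S$, and satisfy $\dist(\cdot,S)^ku\in L^2(\Omega)$ for some $k$. All derivatives of these solutions grow at most polynomially at $S$.

\begin{proposition}\label{bd}
Let $\Lambda_1\simeq_S\Lambda_2$. After conjugating each $L_j$ by an invertible smooth matrix equal to $I$ on $\p\Omega$, we have
\begin{equation}\label{P}
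\mbox{the coefficients of $W$ are flat at $S$,\quad and}\quad u_1^f-u_2^f\in\mathcal T\quad\forall f\in\mathcal D_S.
\end{equation}
No conjugation is needed if there are no first order terms.
\end{proposition}

{\bf Proof.} Take a half-space chart at $p\in S$. If $n=2$, then $L_j=\Delta+a_j\p_1+b_j\p_2+q_j$ up to a scalar factor. We conjugate $L_j$ by the solution of $2\p_2F_j+b_jF_j=0$, $F_j|_{x_2=0}=I$, cut off to $I$ outside a small neighbourhood of $p$. This removes $b_j$ near $p$. It changes $\Lambda_j$ by a multiplication operator, so (\ref{data}) is preserved. If $n\ge3$, we have $a_j=b_j=0$ from the start. Put $\alpha=a_1-a_2$ and $\beta=q_1-q_2$.

The factorization of \cite{LU} uses only that the principal part is scalar. It gives classical tangential operators $R_j(x_n)$ with principal symbol $-|\xi|I$ such that, modulo smoothing operators, $R_j(0)f=\p_nu_j^f|_{x_n=0}$ and
$$
\p_nR_j+R_j^2+\Delta_{x'}+a_j\p_1+q_j=0 .
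$$
So $D=R_1-R_2$ satisfies $\p_nD+R_1D+DR_2=-\alpha\p_1-\beta$. Solving term by term, we find that the component of degree $-m$ of its symbol is
\begin{equation}\label{symb}
(2|\xi|)^{-m}\Big(\frac i2\,\mathrm{sgn}\,\xi\ \p_n^m\alpha+\p_n^{m-1}\beta\Big)+r_m .
\end{equation}
Here $r_m$ is linear in tangential derivatives of $\p_n^l\alpha$, $l<m$, and of $\p_n^l\beta$, $l<m-1$. For $m=0$ only the term with $\alpha$ is present.

In the chart, the kernel $k$ of the difference of the Dirichlet-to-Neumann maps has an expansion near the diagonal,
\begin{equation}\label{exp}
k(x,y)\sim\sum_{m\ge0}k_m(y,x-y),
\end{equation}
which can be differentiated termwise. Each $k_m(y,\zeta)$ is homogeneous of degree $m+1-n$ in $\zeta$, possibly plus a polynomial of this degree times $\log|\zeta|$. Its values for $\zeta\ne0$ determine the component of degree $-m$ of the right symbol of $D(0)$, up to a term independent of $\xi$ when $m=0$. That term is fixed as well, because (\ref{symb}) is odd in $\xi$ for $m=0$.

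By (\ref{data}), $\p_y^\gamma k(x,p)=O(|x-p|^\infty)$ for every $\gamma$. Induction on $|\gamma|$ gives $(\p_y^\gamma k_m)(p,\zeta)=0$ for all $m,\gamma$ and $\zeta\ne0$. Hence every component of the symbol of $D(0)$ is flat at $p$. Separating the even and odd parts of (\ref{symb}) and using induction on $m$, we conclude that $\alpha$ and $\beta$ are flat at $p$.

Now $w=u_1^f-u_2^f$ has zero boundary value, and $L_1w=-Wu_2^f$ is smooth on $\Ob$ and flat at $S$. So $w\in C^\infty(\Ob)$. By (\ref{data}), $\p_\nu w$ is flat at $S$ along $\p\Omega$. The equation then shows that $w$ is flat at $S$. $\blacksquare$

From now on we assume (\ref{P}). We define a linear operator $U:\mathcal S_2\to\mathcal S_1$ by $Uu_2^f=u_1^f$. Then
\begin{equation}\label{U}
(U-I)s\in\mathcal T,\qquad L_1(U-I)s=-Ws\qquad\forall s\in\mathcal S_2 .
\end{equation}

\begin{proposition}\label{ucp}
Let $p\in\p\Omega$ and let $L$ be $L_1$ or $L_2$.

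(i) Let $u$ be a solution of $Lu=0$ near $p$, smooth up to the boundary and zero on it. If $\p_\nu u$ is flat at $p$, then $u=0$ near $p$.

(ii) For each $y\in\Omega$, the jets $(v^f(y),\nabla v^f(y))$, $f\in\mathcal D_{\{p\}}$, take all values.
\end{proposition}

{\bf Proof.} (i) By the equation, $u$ is flat at $p$. Its odd extension in a half-space chart is $C^{1,1}$ and satisfies $|\Delta u|\le C(|u|+|\nabla u|)$. By the strong unique continuation theorem \cite{A}, a vector function that satisfies this inequality in a connected open set and vanishes to infinite order at a point is zero.

(ii) Suppose that $v^f(y)^tc_0+\sum_k\p_kv^f(y)^tc_k=0$ for all these $f$. By (\ref{green}), the function $u=G(\cdot,y)c_0+\sum_k\p_{y_k}G(\cdot,y)c_k$ has $\p_\nu u$ flat at $p$. By (i) and unique continuation, $u=0$ in $\Omega\setminus\{y\}$. Since $u$ is integrable and $Lu=c_0\delta_y-\sum_kc_k\p_k\delta_y$, all the $c_k$ vanish. $\blacksquare$

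We call a point $y\in\Omega$ {\it matched} if there is a matrix $F(y)$ such that
\begin{equation}\label{match}
G_1(\cdot,y)F(y)-G_2(\cdot,y)\quad\mbox{is flat at }S .
\end{equation}
Our main task is to prove that points are matched.

\section{\bf Step 1: Construction of weighted fundamental solutions.}

In this section and the next, $\Omega$ is planar and $S$ is any finite set for which (\ref{P}) holds. For $p\in\p\Omega$ let $\ell_p$ solve
$$
\Delta\ell_p=-\pi/|\Omega|\quad\mbox{in }\Omega,\qquad\p_\nu\ell_p=0\quad\mbox{on }\p\Omega\setminus\{p\},
$$
with $\ell_p-\log|z|$ smooth in a half-space chart $z$ centred at $p$. Fix $y\in\Omega$. For $\eta$ in the space $H=\{\eta\in\R^S:\sum_p\eta_p=0\}$, put
$$
\rho_\eta(x)=\exp\sum_{p\in S}\eta_p(\ell_p(x)-\ell_p(y)),\qquad d(x)=\exp\sum_{p\in S}\ell_p(x).
$$
Then $d$ is comparable to $\dist(\cdot,S)$. The function $\log\rho_\eta$ is harmonic, vanishes at $y$, and satisfies $|\nabla\log\rho_\eta|\le C|\eta|/d$. We regard $\rho_\eta$ as a continuous map $\Ob\to[0,\infty]$. Constants below may depend on $y$ and $S$, but not on $\eta$.

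\begin{proposition}\label{carl}
There is $M_0$ such that, for $M\ge M_0$, $\eta\in H$, $w\in\mathcal T$ and $L\in\{L_1,L_2^t\}$,
\begin{equation}\label{C}
\|d^{-M}\rho_\eta^{-1}(|\nabla w|+|w|)\|\le C\|d^{-M}\rho_\eta^{-1}Lw\| .
\end{equation}
\end{proposition}

{\bf Proof.} Let $\kappa$ be the curvature of $\p\Omega$, and choose $\psi_0\in C^\infty(\Ob)$ with $\p_\nu\psi_0=\kappa$. Put $\psi=\psi_0-\log\rho_\eta-M\log d$. Then $\p_\nu\psi=\kappa$ off $S$, and $\Delta\psi\ge m$, where $m$ is independent of $\eta$ and tends to infinity with $M$.

Let $w\in\mathcal T$ be real and scalar, and put $b=2e^\psi\p_zw$. Then $e^\psi\Delta w=2(\p_{\bar z}b-b\,\p_{\bar z}\psi)$ and
$$
4|\p_{\bar z}b-b\,\p_{\bar z}\psi|^2-4|\p_zb+b\,\p_z\psi|^2=4(|\p_{\bar z}b|^2-|\p_zb|^2)-2\nabla\psi\cdot\nabla|b|^2 .
$$
On $\p\Omega$, $\bar b$ is a real multiple of $\nu_1+i\nu_2$. So, by Stokes' formula, the first term on the right integrates to $2\int_{\p\Omega}\kappa|b|^2$. The points of $S$ contribute nothing because $w$ is flat there. Therefore
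$$
\|e^\psi\Delta w\|^2\ge2\int_\Omega\Delta\psi\,|b|^2+2\int_{\p\Omega}(\kappa-\p_\nu\psi)|b|^2\ge2m\|e^\psi\nabla w\|^2 .
$$
Another integration by parts gives
$$
\|e^\psi\nabla w\|^2=\|\nabla(e^\psi w)\|^2+\int_\Omega(|\nabla\psi|^2+\Delta\psi)e^{2\psi}w^2\ge m\|e^\psi w\|^2 .
$$
We apply these inequalities to the real and imaginary parts of each component. For large $m$ the lower order terms of $L$ are absorbed. $\blacksquare$

We call $y$ {\it $S$-regular} if

(a) for every $x\in\Ob\setminus\{y\}$ there is $\eta\in H$ with $\rho_\eta(x)<1$;

(b) the linear map $H\to\R^2$, $\eta\mapsto\nabla\log\rho_\eta(y)$, is onto.

\noindent Assume that $y$ is $S$-regular. Fix a plane $\Pi\subset H$ on which the map in (b) is bijective, and put
$$
\varepsilon_\eta=\langle\eta\rangle^{-3/4}\quad\mbox{for }\eta\in\Pi,\qquad\varepsilon_\eta=\langle\eta\rangle\quad\mbox{for }\eta\in H\setminus\Pi .
$$

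\begin{proposition}\label{point}
There are discs $V'\Subset V\Subset\Omega$ centred at $y$ such that, for $w\in C^2(\overline V)$, $x\in V'$ and $\eta\in H$,
\begin{equation}\label{pt}
|w(x)|\le C\varepsilon_\eta\rho_\eta(x)\mathcal N,\qquad\mathcal N=\|\rho_\eta^{-1}(|\Delta w|+|\nabla w|+|w|)\|_{L^2(V)} .
\end{equation}
\end{proposition}

{\bf Proof.} The weight $\rho_\eta$ is comparable to $\rho_\eta(x)$ on a disc of radius $c/\langle\eta\rangle$ about $x$. The interior estimate for $\Delta$ on this disc gives (\ref{pt}) with the factor $\langle\eta\rangle$. It remains to treat $\eta\in\Pi$ with $|\eta|\ge1$.

Choose $\chi\in C_0^\infty(V)$ equal to $1$ near $\overline{V'}$. In $V$ we have $\rho_\eta=|R|$ with $R$ holomorphic and nonvanishing. Since $\p_{\bar z}(R^{-1}\p_zw)=\frac14R^{-1}\Delta w$, the interior $H^1$ norm of $R^{-1}\p_zw$ is at most $C\mathcal N$. The same holds for $\bar R^{-1}\p_{\bar z}w$. By the Sobolev embedding, $\|\chi\rho_\eta^{-1}\nabla w\|_{L^8}\le C\mathcal N$.

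If $V$ is small, then $e\cdot\nabla\log\rho_\eta\le-c|\eta|$ in $V$ for all unit vectors $e$ within the angle $\pi/4$ of $-\nabla\log\rho_\eta(y)$. We average the identity $w(x)=-\int_0^\infty\p_r(\chi w)(x+re)\,dr$ over these $e$ and obtain
$$
\frac{|w(x)|}{\rho_\eta(x)}\le C\int_V\frac{e^{-c|\eta||x'-x|}}{|x'-x|}\,\frac{|\chi\nabla w|+|w\nabla\chi|}{\rho_\eta}\,dx' .
$$
The first factor has $L^{8/7}$ norm $O(|\eta|^{-3/4})$, and it is exponentially small on the support of $\nabla\chi$. H\"older's inequality gives (\ref{pt}). $\blacksquare$

\begin{proposition}\label{fund}
For $\eta\in H$ there are matrices $g_\eta$ such that the columns of $s_\eta=G_2(\cdot,y)-g_\eta$ belong to $\mathcal S_2$ and
\begin{equation}\label{g}
\|d^{M_0}\rho_\eta^{-1}g_\eta\|\le C\varepsilon_\eta .
\end{equation}
Put $w_\eta=(U-I)s_\eta$. If $|\eta-\eta'|\le1$, then for every $M$
\begin{equation}\label{inc}
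\|d^{-M}\rho_\eta^{-1}(|\nabla(w_\eta-w_{\eta'})|+|w_\eta-w_{\eta'}|)\|\le C_M\langle\eta\rangle(\varepsilon_\eta+\varepsilon_{\eta'}).
\end{equation}
If in addition $\eta,\eta'\in\Pi$, then
\begin{equation}\label{incpt}
|Us_\eta-Us_{\eta'}|\le C\langle\eta\rangle^{-1/2}\rho_\eta\quad\mbox{in }V'.
\end{equation}
\end{proposition}

{\bf Proof.} Applying (\ref{C}) and (\ref{pt}) with $-\eta$ in place of $\eta$, we get
$$
|w(y)|\le C\varepsilon_\eta\|d^{-M_0}\rho_\eta L_2^tw\|\qquad\forall w\in\mathcal T .
$$
The Hahn--Banach theorem gives $g_\eta$ satisfying (\ref{g}) and $\int_\Omega g_\eta^tL_2^tw=w(y)$ for all $w\in\mathcal T$. The Green function $G_2(\cdot,y)$ satisfies the same identity. So $s_\eta$ is a very weak solution of $L_2s=0$ with zero Dirichlet data off $S$. By local regularity it is smooth on $\Ob\setminus S$, and hence its columns lie in $\mathcal S_2$.

Let $\sigma=s_\eta-s_{\eta'}=g_{\eta'}-g_\eta$. Since $\rho_{\eta'}\le Cd^{-1}\rho_\eta$, we have
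$$
\|d^{M_0+1}\rho_\eta^{-1}\sigma\|\le C(\varepsilon_\eta+\varepsilon_{\eta'}).
$$
The weight $\theta=d^{M_0+2}\rho_\eta^{-1}$ satisfies $|\nabla\theta|\le C\langle\eta\rangle\theta/d$. Caccioppoli's inequality, with cutoffs $\chi(d/r)$ near $S$ and $r\to0$, therefore gives
\begin{equation}\label{cac}
\|d^{M_0+2}\rho_\eta^{-1}(|\nabla\sigma|+|\sigma|)\|\le C\langle\eta\rangle(\varepsilon_\eta+\varepsilon_{\eta'}).
\end{equation}
The coefficients of $W$ are bounded by a constant times any power of $d$. So (\ref{U}), (\ref{C}) and (\ref{cac}) imply (\ref{inc}).

Let $\eta,\eta'\in\Pi$. The function $U\sigma=\sigma+w_\eta-w_{\eta'}$ solves $L_1u=0$. By (\ref{inc}) and (\ref{cac}), its quantity $\mathcal N$ is at most $C\langle\eta\rangle^{1/4}$. Now (\ref{incpt}) follows from (\ref{pt}). $\blacksquare$

\section{\bf Step 2: Continuation of the Green function.}

\begin{proposition}\label{main}
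Every $S$-regular point is matched.
\end{proposition}

{\bf Proof.} For a unit vector $\gamma\in H$ and $\epsilon>0$ put
$$
O(\gamma,\epsilon)=\{x\in\Ob:\rho_\gamma(x)<e^{-\epsilon}\}.
$$
These sets are relatively open, and by (a) they cover $\Ob\setminus\{y\}$. On $O=O(\gamma,\epsilon)$ we have $\rho_{k\gamma}\le e^{-k\epsilon}$, while the right side of (\ref{inc}) grows at most like $\langle\eta\rangle^2$. Hence, as the integer $k$ tends to infinity, $w_{k\gamma}$ converges in $H^1(O\cap\Omega)$. Its limit $w$ satisfies $d^{-M}w\in L^2(O)$ for every $M$.

The limits agree on overlaps. Indeed, on $O(\gamma,\epsilon)\cap O(\gamma',\epsilon)$ we have $\rho_\eta\le e^{-k\epsilon}$ for every $\eta$ on the segment from $k\gamma$ to $k\gamma'$. We divide this segment into $2k$ equal steps and add the estimates (\ref{inc}). This gives
$$
\|w_{k\gamma}-w_{k\gamma'}\|_{L^2(O(\gamma,\epsilon)\cap O(\gamma',\epsilon))}\le Ck^3e^{-k\epsilon}\to0 .
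$$
So $w$ is well defined on $\Ob\setminus\{y\}$. It is locally in $H^1$ there and has zero trace on $\p\Omega$.

Put $h=G_2(\cdot,y)+w$. By (\ref{g}), $g_{k\gamma}\to0$ locally in $L^2$ on $O\setminus S$. Thus
$$
Us_{k\gamma}=G_2(\cdot,y)-g_{k\gamma}+w_{k\gamma}\longrightarrow h
$$
there, and $L_1h=0$ in $\Omega\setminus\{y\}$. By elliptic regularity, $h$ is smooth on $\Ob\setminus\{y\}$, including at the points of $S$. Since $d^{-M}w$ is square integrable near $S$ for every $M$, the difference $h-G_2(\cdot,y)$ is flat at $S$.

It remains to identify the singularity of $h$. For $x\ne y$ close to $y$, condition (b) provides a unit vector $\gamma\in\Pi$ with $\log\rho_\gamma(x)\le-c|x-y|$. By (\ref{incpt}),
$$
|h(x)|\le|Us_0(x)|+C\sum_{k\ge0}(1+k)^{-1/2}e^{-ck|x-y|}\le C|x-y|^{-1/2}.
$$
So $h$ is integrable, and $L_1h$ is a distribution supported at $y$. We test it against $(x-y)^\alpha\chi((x-y)/r)$, where $|\alpha|\ge1$ and $\chi\in C_0^\infty$ equals $1$ near $0$. Letting $r\to0$, we see that $L_1h$ contains no derivatives of $\delta_y$. Hence $L_1h=\delta_yF(y)$ for some matrix $F(y)$. Since $h=0$ on $\p\Omega$, we conclude that $h=G_1(\cdot,y)F(y)$. This proves (\ref{match}). $\blacksquare$

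\section{\bf Step 3: End of the proof of Theorem \ref{T1}.}

The next proposition also holds in the setting of Theorem \ref{T2}.

\begin{proposition}\label{end}
Let $O$ be either $\Omega$ or a small half-ball in a chart centred at a point of $S$. Suppose that the matched points are dense in $O$. Then $F$ extends to an invertible matrix that is smooth on $\overline O$, and $L_1F=FL_2$ in $O$. Moreover, $F-I$ is flat at $S\cap\overline O$.
\end{proposition}

{\bf Proof.} At matched points, (\ref{green}) and (\ref{match}) give
\begin{equation}\label{vv}
v_2^f=F^tv_1^f\qquad\forall f\in\mathcal D_S .
\end{equation}
By Proposition \ref{ucp}(ii), near each point of $O$ some $N$ of the solutions $v_1^f$ form an invertible matrix. So $F$ is unique and extends smoothly to $O$, and (\ref{vv}) holds throughout $O$.

The operator $L_2^tF^t-F^tL_1^t$ has order at most one and annihilates every $v_1^f$. By Proposition \ref{ucp}(ii) it is zero. Transposing, we get $FL_2=L_1F$. In the planar case the first order terms of this identity are
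\begin{equation}\label{par}
2\p_{\bar z}F=FA_2-A_1F,\qquad2\p_zF=FB_2-B_1F .
\end{equation}
If $L_1$ and $L_2$ have no first order terms, we get $\nabla F=0$. In either case $F$ is smooth on $\overline O$, and $\det F$ vanishes either everywhere or nowhere.

Let $p\in S\cap\overline O$ and $f=c\,\delta_p$ with $c\in\mathbb C^N$. Since the coefficients of $W$ are flat at $S$, the function $(F^t-I)v_1^f=v_2^f-v_1^f$ is bounded near $p$. Along the normal at $p$ we have $v_1^f(x)=C|x-p|^{1-n}(c+o(1))$ with $C\ne0$. Hence $F(p)=I$, and $F$ is invertible. Finally, $A_1-A_2$ and $B_1-B_2$ are flat at $p$, so differentiation of (\ref{par}) shows that $F-I$ is flat at $p$. $\blacksquare$

Let $S=\{p_1,p_2,p_3\}$ be as in Theorem \ref{T1}, and let $\Lambda_1\simeq_S\Lambda_2$. By Proposition \ref{bd} we may assume (\ref{P}). Put
$$
t_1=\ell_{p_1}-\ell_{p_3},\qquad t_2=\ell_{p_2}-\ell_{p_3}.
$$

{\it Simply connected domains.} Map $\Omega$ conformally onto the upper half-plane so that $p_1,p_2,p_3$ go to $0,1,\infty$. Up to additive constants, $t_1=\log|z|$ and $t_2=\log|z-1|$. These two functions separate the points of the closed half-plane, and their gradients are independent off the real axis. So every $y\in\Omega$ is $S$-regular. Propositions \ref{main} and \ref{end} give the gauge $F$.

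{\it General domains.} We first show that points near $p_1$ are $S$-regular. The function $t_2$ has a bounded single-valued harmonic conjugate $t_2^*$, which is constant on each component of $\p\Omega\setminus\{p_2,p_3\}$. On the two arcs between $p_2$ and $p_3$ its values differ by $\pi$. Its flux through any other component of $\p\Omega$ is zero. By Hopf's lemma, those other components carry neither its maximum nor its minimum. The extrema are therefore attained on the two arcs, and Hopf's lemma shows that the tangential derivative of $t_2$ at $p_1$ is not zero.

By reflection, there is a half-space chart $z$ at $p_1$ in which $t_1=\log|z|$ and $t_2=\mathrm{Re}\,\Phi(z)$. Here $\Phi$ is holomorphic near $0$ and real on the real axis, and $\Phi'(0)\ne0$. In polar coordinates,
$$
\p_\vartheta t_2=-\mathrm{Im}\,(z\Phi'(z))=-(\Phi'(0)+O(|z|))\,\mathrm{Im}\,z .
$$
So $t_2$ is strictly monotone on small semicircles about $p_1$, with nonzero derivative inside $\Omega$. These semicircles are complete level sets of $t_1$, because $t_1\to-\infty$ only at $p_1$. Hence all points of a small half-disc about $p_1$ are $S$-regular, and Propositions \ref{main} and \ref{end} give a gauge $F$ there.

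Choose an invertible $F_0\in C^\infty(\Ob)$ equal to $F$ near $p_1$ and to $I$ near $p_2,p_3$. Replace $L_1$ by $F_0^{-1}L_1F_0$. Since $F_0-I$ is flat at $S$, property (\ref{P}) is preserved. Moreover, on a smaller half-disc $O$ with boundary arc $\Gamma\ni p_1$ we now have $W=0$, and
$$
Z(\cdot,y)=G_1(\cdot,y)-G_2(\cdot,y)\quad\mbox{is flat at $S$ for all }y\in O .
$$

We claim that (\ref{P}) holds for $S'=S\cup T$, where $T\subset\Gamma$ is any finite set. If $f\in\mathcal D_S$, then $u_1^f-u_2^f$ vanishes in $O$ by Proposition \ref{ucp}(i). Next, $L_1Z=-WG_2$ and $W=0$ in $O$, so $Z$ is smooth on $\Ob\times(O\cup\Gamma)$. By Proposition \ref{ucp}(i) again, $Z=0$ on $O\times O$. For $f\in\mathcal D_T$, the function $u_1^f-u_2^f=\langle\p_{\nu_y}Z,f\rangle$ is therefore flat at $S$ and zero in $O$. This proves the claim.

Given $y\in\Omega$, we can choose $T$ so that $y$ is $S'$-regular. Indeed, up to a constant factor and an additive constant depending on $p$, $\ell_p(x)$ is the symmetric Neumann function $\mathsf N(x,p)$ of the Laplacian. Let $x\in\Ob\setminus\{y\}$, and suppose that $\ell_p(x)-\ell_p(y)$ is independent of $p\in\Gamma\setminus\{x\}$. Then $\mathsf N(x,\cdot)-\mathsf N(y,\cdot)$ is harmonic off $\{x,y\}$ and has the Cauchy data of a constant on an arc. This contradicts its singularity at $y$. In the same way, $e\cdot\nabla\ell_p(y)$ is not constant in $p\in\Gamma$ for any vector $e\ne0$. So finitely many points of $\Gamma$ give (b), and with it (a) for $x$ near $y$. The remaining points $x$ form a compact set, and finitely many more points of $\Gamma$ give (a) for them.

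By Proposition \ref{main}, applied with $S'$, every $y\in\Omega$ satisfies (\ref{match}). Proposition \ref{end} now gives the gauge on $\Ob$. Composing it with the earlier conjugations, we obtain the matrix $F$ of Theorem \ref{T1}.

Conversely, let $F$ be as in the theorem. For $f\in\mathcal D_S$ we have $Ff=f$. So $u_2^f=F^{-1}u_1^f$, and $\Lambda_2f=F^{-1}\Lambda_1f$ on $\p\Omega\setminus S$. As $\Lambda_1f$ grows at most polynomially at $S$, (\ref{data}) follows. Finally, if $A_j=B_j=0$, then (\ref{gauge}) makes $F$ constant, so $F=I$. This proves Theorem \ref{T1}. $\blacksquare$

{\bf Proof of Corollary \ref{cor}.} Let $S$ consist of the three accumulation points. A smooth function of one variable that vanishes on a sequence of distinct points converging to $p$ is flat at $p$. Hence $K_1-K_2$ is flat at $(p',p)$ for distinct $p,p'\in S$. Also $\p_y^l(K_1-K_2)(x,p)=0$ for all $l$ and all $x\in E\setminus\{p\}$.

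Say that $E$ accumulates at $p$ from the right. For $\zeta>0$, the terms in (\ref{exp}) have the form $k_m(y,\zeta)=(c_m(y)+c_m'(y)\log\zeta)\zeta^{m-1}$. So the induction following (\ref{exp}) can be run along $E$, and it shows that $k_m(\cdot,\zeta)$ is flat at $p$ for $\zeta>0$. Exchanging the roles of $x$ and $y$ gives the same for $\zeta<0$. Thus (\ref{data}) holds and Theorem \ref{T1} applies.

For conductivities $\sigma_j$, put $Q_j=-\sigma_j^{-1/2}\Delta\sigma_j^{1/2}$. Off the diagonal, the kernel for $\Delta+Q_j$ is the kernel for $\sigma_j$ divided by $(\sigma_j(x)\sigma_j(y))^{1/2}$. So $Q_1=Q_2$. Then $\sigma_1^{1/2}$ and $\sigma_2^{1/2}$ solve the same Dirichlet problem and are equal. $\blacksquare$

\section{\bf Proof of Theorem \ref{T2}.}

Let $S=\{p_0,\dots,p_n\}$. By Proposition \ref{bd}, (\ref{P}) holds. Fix $y\in\Omega$ and put
$$
a_i(x)=\frac{|x-p_i|^2}{|y-p_i|^2},\qquad H_{ij}=\{x\in\Ob:a_i(x)<a_j(x)\}.
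$$
Sums of logarithmic weights are no longer available. We use one pair of points at a time and then glue the results.

\begin{proposition}\label{pair}
For $i\ne j$ there is a solution $h_{ij}$ of $L_1h=0$, smooth on $H_{ij}$ and zero on $H_{ij}\cap\p\Omega$, such that $h_{ij}-G_2(\cdot,y)$ is flat at $S\cap H_{ij}$. With $t=\frac12\log(a_i/a_j)$, it satisfies $|h_{ij}-G_2(\cdot,y)|\le C|t|^{2-n}$ near $y$.
\end{proposition}

{\bf Proof.} A M\"obius map takes $\Omega$ to a half-space, with $p_i\mapsto0$ and $p_j\mapsto\infty$. In logarithmic polar coordinates $\Omega$ becomes the half-cylinder $\R_t\times\mathbb S^{n-1}_+$. Its metric is $\lambda^2|dx|^2$, where $\lambda=|p_i-p_j|/(|x-p_i||x-p_j|)$. After multiplying solutions by $\lambda^{-(n-2)/2}$, the operator $\Delta+Q$ becomes
\begin{equation}\label{cyl}
\p_t^2-P^2+\lambda^{-2}Q,\qquad P^2=-\Delta_{\mathbb S^{n-1}}+\tfrac14(n-2)^2,\qquad\lambda^{-2}=O(e^{-2|t|}).
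\end{equation}
The Dirichlet eigenvalues of $P$ are $\mu=l+\frac{n-2}2$ with $l=1,2,\dots$. For $r=1,\infty$, let $\|u\|_{\tau,r}$ be the $L^r(\R_t)$ norm of $e^{-\tau t}\|u(t)\|_{L^2(\mathbb S^{n-1}_+)}$.

On the eigenspace of $\mu$ we invert $\p_t^2-\mu^2$ by convolution with $-e^{-\mu|t|}/(2\mu)$ if $\mu>\tau$, and with $\mathbf 1_{t>0}\sinh(\mu t)/\mu$ if $\mu\le\tau$. Both kernels are bounded by $e^{\tau t}/(2\tau)$. The potential in (\ref{cyl}) is integrable in $t$. A Neumann series therefore shows that, for large integers $\tau$, the Dirichlet problem for $L_2r=\phi$ has a solution with $\|r\|_{\tau,\infty}\le C\tau^{-1}\|\phi\|_{\tau,1}$. The same bound on the kernels gives
\begin{equation}\label{Cn}
\|w\|_{\tau,\infty}\le C\tau^{-1}\|L_1w\|_{\tau,1}\qquad\forall w\in\mathcal T .
\end{equation}

Let $\chi_\tau(x)=\chi(\tau(x-y))$, where $\chi\in C_0^\infty$ equals $1$ near $0$. Solve $L_2r_\tau=-[L_2,\chi_\tau]G_2(\cdot,y)$ as above. The right side is $O(\tau^n)$ and is supported in a ball of radius $C/\tau$ about $y$. So $\|r_\tau\|_{\tau,\infty}\le C\tau^{(n-3)/2}$. The columns of
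$$
s_\tau=(1-\chi_\tau)G_2(\cdot,y)-r_\tau
$$
belong to $\mathcal S_2$ and are singular only at $p_i$ and $p_j$. Put $\sigma_\tau=s_{\tau+1}-s_\tau$ and $\omega_\tau=(U-I)\sigma_\tau$. The preceding bounds, (\ref{U}), (\ref{Cn}) and the flatness of $W$ give
\begin{equation}\label{so}
\|\sigma_\tau(t)\|_{L^2}\le C\tau^{(n-3)/2}e^{\tau t+|t|},\qquad\|\omega_\tau(t)\|_{L^2}\le C\tau^{(n-5)/2}e^{\tau t}.
\end{equation}
We have $L_2\sigma_\tau=0$ and $L_1\omega_\tau=-W\sigma_\tau$. Near $y$, interior estimates on balls of radius $1/\tau$ turn (\ref{so}) into
\begin{equation}\label{sopt}
|\sigma_\tau|\le C\tau^{n-2}e^{\tau t},\qquad|\omega_\tau|\le C\tau^{n-3}e^{\tau t}.
\end{equation}

On $H_{ij}=\{t<0\}$, the estimates (\ref{so}) and elliptic regularity show that $(U-I)s_\tau$ converges to a function $w$. The convergence is in $C^\infty$ up to the boundary, away from $p_i$. Also $s_\tau\to G_2(\cdot,y)$ there. So $h_{ij}=G_2(\cdot,y)+w=\lim Us_\tau$ solves $L_1h=0$ and vanishes on the boundary.

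Each $(U-I)s_\tau$ is flat at $S$. Hence $w$ is flat at the points of $S\cap H_{ij}$ other than $p_i$. For every large $k$, we have $w=(U-I)s_k+\sum_{\tau\ge k}\omega_\tau$, so $\|w(t)\|_{L^2}=O(e^{kt})$ as $t\to-\infty$. The singularity at $p_i$ is therefore removable, and $w$ is flat there too. Summing (\ref{sopt}) gives $|w|\le C|t|^{2-n}$ near $y$. $\blacksquare$

To glue the functions $h_{ij}$, we use the coordinates $\xi=2x/(1+|x|^2)$ on the closed ball. In them
$$
|x-p_i|^2=(1+|x|^2)(1-p_i\cdot\xi).
$$
So $H_{ij}$ is cut out by an open half-space whose boundary passes through $\xi(y)$. Since the $p_i$ are affinely independent, the map
$$
\xi\mapsto\Big(\frac{1-p_i\cdot\xi}{1-p_i\cdot\xi(y)}\Big)_{i=0}^n
$$
is an affine isomorphism of $\R^n$ onto $\R^{n+1}$ modulo constant vectors. It follows that the numbers $a_i(x)$ are all equal only at $x=y$, and that every strict ordering of them occurs near $y$. Moreover, for $x$ near $y$, some pair satisfies $t(x)\le-c|x-y|$.

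By Proposition \ref{ucp}(i), two of the solutions $h_{ij}$ agree near any point of $S$ at which both are defined. They then agree on any connected common domain containing this point. The sets $H_{ij}\cap H_{ij'}$ are convex in $\xi$ and contain $p_i$. So, for fixed $i$, the $h_{ij}$ define one solution $h_i$ on
$$
D_i=\bigcup_{j\ne i}H_{ij}=\{x:a_i(x)<\max_ja_j(x)\}.
$$
For $i\ne j$, the set $D_i\cap D_j=\bigcup_{m\ne i,j}(H_{im}\cap H_{jm})$ is connected, since it is a union of convex sets that meet pairwise.

For $y$ in a dense set, the maximum of $a_j(p_m)$ over $j$ is attained at a single index $k(m)$ for each $m$. Clearly $k(m)\ne m$. Take such a point $y$, and put $\alpha=k(0)$ and $\beta=k(\alpha)$. Then $p_0\in D_i$ for all $i\ne\alpha$, and $p_\alpha\in D_i$ for all $i\ne\beta$. Hence $h_i=h_j$ on $D_i\cap D_j$ whenever $\{i,j\}\ne\{\alpha,\beta\}$. Choose a third index $m$. Since $n+1\ge4$, the open set $D_\alpha\cap D_\beta\cap D_m$ is not empty, and $h_\alpha=h_m=h_\beta$ on it. By unique continuation, $h_\alpha=h_\beta$ on $D_\alpha\cap D_\beta$.

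We have obtained a solution $h$ of $L_1h=0$ on $\bigcup_iD_i=\Ob\setminus\{y\}$. It vanishes on $\p\Omega$, it is $O(|x-y|^{2-n})$, and $h-G_2(\cdot,y)$ is flat at $S$. As in the proof of Proposition \ref{main}, $h=G_1(\cdot,y)F(y)$, so $y$ is matched. By Proposition \ref{end}, $F=I$ and $Q_1=Q_2$. $\blacksquare$

\section{\bf Proof of Theorem \ref{T3}.}

We use the half-cylinder (\ref{cyl}) of the two points; this also makes sense for $n=2$. We look for $Q=-\lambda^2q(t)$ with $q=v'+v^2$, where $v$ is real and all its derivatives decay faster than any exponential. Then $Q\in C^\infty(\Ob)$ is flat at $S$.

Let $Y$ be a Dirichlet eigenfunction of $P$ with eigenvalue $\mu\in\frac12\mathbb N$. A direct computation shows that $(e^{\mu t}\phi(t)+e^{-\mu t}\psi(t))Y$ is a solution if
$$
\phi'=ve^{-2\mu t}\psi,\qquad\psi'=ve^{2\mu t}\phi .
$$
The functions $\phi,\psi$ converge faster than any exponential as $t\to\pm\infty$. The matrix that takes their limits at $-\infty$ to those at $+\infty$ has determinant one and equals
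$$
\begin{pmatrix}a(\mu)&b(-\mu)\\ b(\mu)&a(-\mu)\end{pmatrix}.
$$
Here $a$ and $b$ are the sums, over even and odd $k\ge0$ respectively, of
$$
\int_{t_1<\dots<t_k}v(t_1)\cdots v(t_k)\,e^{2\mu(t_1-t_2+\dots\pm t_k)}\,dt_1\cdots dt_k .
$$
In particular, $a$ does not change when $v$ is translated. Also $b(\mu)=\int e^{2\mu r}\Psi(v)(r)\,dr$, where $\Psi(v)=v+\Psi_3(v)+\Psi_5(v)+\cdots$. The term $\Psi_k(v)$ is the push-forward of the density $v(t_1)\cdots v(t_k)$ on $\{t_1<\dots<t_k\}$ under $r=t_1-t_2+\dots+t_k$.

Since $r\in[t_1,t_k]$, we have $\|\Psi_k(v)\|\le\|v\|^k/k!$ in both of the real spaces $L^1(\R)$ and $X=L^1(\R,e^{t^2}dt)$. So $\Psi$ is an analytic diffeomorphism near $0$ in both spaces, and it commutes with translations. We take a variant of Stieltjes' example from the moment problem,
$$
g(t)=e^{-2t^2}\sin4\pi t,\qquad\int_\R e^{2\mu t}g(t)\,dt=Ce^{\mu^2/2}\sin2\pi\mu ,
$$
and put $v=\Psi^{-1}(\epsilon g)$ with $\epsilon>0$ small. By uniqueness in $L^1(\R)$, we have $v(\cdot+c)=\Psi^{-1}(\epsilon g(\cdot+c))$ for small $c$. The right side is a smooth function of $c$ with values in $X$. Hence all derivatives of $v$ lie in $X$, and they are $O(e^{-t^2})$. Since $v\ne0$, also $q\ne0$.

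Let $Q_1$ and $Q_2$ correspond to $v$ and $v(\cdot+c)$, with $c\ne0$ small. These potentials are distinct. They are small with $\epsilon$, so zero is not a Dirichlet eigenvalue. For both of them $b(\pm\mu)=0$ for all $\mu\in\frac12\mathbb N$. So their transfer matrices are diagonal, invertible and equal.

Consequently, each separated solution for $Q_1$ differs from one for $Q_2$ by a function flat at $S$. Among these solutions are those with singular part $e^{-\mu t}Y$ at $t=-\infty$ only, and those with singular part $e^{\mu t}Y$ at $t=+\infty$ only. These singular parts span the boundary multipoles of the Laplacian at the two points. As the potentials are flat at $S$, the boundary values of the separated solutions span $\mathcal D_S$. Hence $u_1^f-u_2^f$ is flat at $S$ for every $f\in\mathcal D_S$, and (\ref{data}) holds. $\blacksquare$

\end{document}
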